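\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\up}{\mathsf{u}}
\newcommand{\dn}{\mathsf{d}}

\begin{document}

\title{On the spectral flow of the XXZ ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We follow the eigenstates of the spin $1/2$ XXZ ring as a magnetic flux is inserted through the ring. For every length, every magnetization, and all but finitely many real anisotropies $\Delta$, we describe the permutation produced by one flux quantum as an explicit product of reflections of lattice paths. At zero magnetization every eigenstate returns after exactly two flux quanta. For the ground state this was predicted by Sutherland--Shastry and Yu--Fowler. For $|\Delta|\geq 1$ the permutation is the time evolution of the periodic box-ball system. As an application, we consider $l$ magnons on $n$ sites with $\gcd(n,l)=1$ and $3\leq l\leq n/4$, and prove that the Galois group of the energies in each momentum sector contains the alternating group.
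\end{abstract}

\maketitle

\section{Introduction}
A quantum system on a ring is unchanged when the flux through the ring grows by one quantum. Its eigenstates, followed continuously, are in general permuted. The number of quanta after which a state comes back is known as its extended Aharonov--Bohm period and is used to probe interactions, see e.g.\ \cite{AKKA}.

The basic interacting example is the XXZ ring
\begin{equation}\label{eq H}
H(\Delta,\Phi)=\sum_{j=1}^n\Big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\frac{\Delta}{2}\,\sigma_j^z\sigma_{j+1}^z\Big),\qquad \sigma_{n+1}^\pm=e^{\pm i\Phi}\sigma_1^\pm,\quad \sigma^z_{n+1}=\sigma^z_1.
\end{equation}
At $\Delta=0$ the ground state has period $n$. In 1990 Sutherland and Shastry \cite{SS} found that, at zero magnetization, a repulsive interaction reduces the period to two. Yu and Fowler \cite{YF} reached the same conclusion for attractive interactions, apart from special couplings. These works track the Bethe roots of one state, partly numerically, as the roots escape to infinity and form strings. We are not aware of a proof, or of a description of the permutation on the whole spectrum. This paper provides both.

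\medskip

We label the eigenstates with $l$ down spins by paths with $n$ steps $\pm1$ going from height $0$ to height $n-2l$. Let $R_k$ reflect the part of a path between its first and last visits to height $k$. For $\Delta=\cos\gamma$, the label changes by $R_k$ when $\Phi$ passes $\gamma(n-2l-2k)$ modulo $2\pi$, and is constant otherwise, see Theorem \ref{thm wall}. Thus one flux quantum acts by the product of all $R_k$, taken in the order in which the multiples of $2\gamma$ lie on the circle.

For $n=2l$ all periods are equal to two. For $|\Delta|\geq1$, and in particular for the Heisenberg ring, the product is the evolution of the periodic box-ball system, see Theorem \ref{thm flow}. The periods are then given by the formula of \cite{YYT} and can be superpolynomial in $n$, see \cite{MT}. We exclude the finitely many values $\Delta=\cos(\pi p/r)\in(-1,1)$ with $r\leq\min(l,n-l)$. The case $\Delta=0$ shows that some exclusion is necessary.

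\medskip

Theorem \ref{thm wall} also computes the monodromy along loops in the $(\Delta,\Phi)$-plane. We use it to show that the Galois group of the energies in a momentum sector is alternating or symmetric, see Theorem \ref{thm galois}. Hence, for almost all parameters, the sector has no resonances of any order. Here we need $\gcd(n,l)=1$ and $3\leq l\leq n/4$. We do not determine the group in the other cases.

\medskip

The proof has two ingredients. First, the transfer matrix has simple spectrum for all real inhomogeneities. At $\Delta=1$ this is contained in \cite{MTV1,MTV2}. Our argument combines the linear system of Belliard and Slavnov \cite{BS} with the Wronskian relation of \cite{PS}. Second, we pull the inhomogeneities apart. This way of computing real monodromy was used for Schubert problems and Gaudin models in \cite{Sp,HKRW}. The closest rigorous result we know is \cite{KMR}, which obtains affine crystals from inhomogeneous XXX chains with unitary twist. The link between the box-ball system and the Bethe equations in the crystal limit is due to \cite{KTT}.

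\medskip

Section \ref{sec notation} introduces the model and the combinatorics. Section \ref{sec spectrum} establishes simplicity and constructs the labels. We state the results in Section \ref{sec main} and prove those on the flow in Section \ref{sec proof}. Section \ref{sec galois} treats the Galois group.

\section{Notation}\label{sec notation}
\subsection{Transfer matrix}
Let $V_l\subset(\C^2)^{\otimes n}$ be the subspace with $l$ down spins, $0\leq l\leq n$, and let $|0\rangle$ span $V_0$. Conjugation by $\prod_j(\sigma_j^z)^j$ maps $H(\Delta,\Phi)$ to $-H(-\Delta,\Phi+\pi n)$. We treat $\Delta\leq-1$ by this symmetry and assume from now on that $\Delta>-1$.

Write $\Delta=\cos\gamma$, where $\gamma\in[0,\pi)$ or $\gamma\in i\R_{>0}$. Set $s(u)=\sinh(\gamma u)/\gamma$, with $s(u)=u$ for $\gamma=0$. This function is analytic in $\Delta$. Its zeros form a subgroup $\mc Z\subset\C$. We write $f^\pm(u)=f(u\pm i/2)$ and $f^{\pm\pm}(u)=f(u\pm i)$.

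Fix real numbers $\Phi,z_1,\dots,z_n$. Set $\kappa=e^{i\Phi/2}$ and $\varphi(u)=\prod_js(u-z_j)$. Then
\begin{equation}\label{eq zeros}
\text{no two zeros of $\varphi$ differ by $i$.}
\end{equation}
Define
\[
L_j(u)=\begin{pmatrix}s(u-z_j+i\sigma^z_j/2)&s(i)\sigma_j^-\\ s(i)\sigma_j^+&s(u-z_j-i\sigma_j^z/2)\end{pmatrix},\qquad
L_n(u)\cdots L_1(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}.
\]
The \emph{transfer matrix} is $T(u)=\kappa A(u)+\kappa^{-1}D(u)$. For real $u$ we have $A(u)^*=D(u)$ and $B(u)^*=-C(u)$, so $T(u)$ is Hermitian. Conjugation by the spin reversal $F=\prod_j\sigma_j^x$ replaces $\Phi$ by $-\Phi$ in $T(u)$.

We use the following standard facts, see \cite{KBI}. Each of the families $A(u)$, $B(u)$, $T(u)$ is commutative. For generic $u,v$, the product $C(v)A(u)$ is a linear combination of $A(u)C(v)$ and $A(v)C(u)$. We have
\begin{equation}\label{eq qdet}
D^-A^+-B^-C^+=\varphi^{++}\varphi^{--}.
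\end{equation}
For generic $u_0,\dots,u_l$, set $P_k(u)=\prod_{j\neq k}s(u-u_j)$ and $\mathbb B_k=\prod_{j\neq k}B(u_j)|0\rangle$. Then
\begin{equation}\label{eq aba}
T(u_j)\,\mathbb B_j=\sum_{k=0}^l\frac{(\kappa\varphi^+P_j^{--}+\kappa^{-1}\varphi^-P_j^{++})(u_k)}{P_k(u_k)}\,\mathbb B_k.
\end{equation}

Let all $z_j$ be zero and $n\geq2$. Then $U=T(i/2)/s(i)^n$ is the twisted cyclic shift, $U^n=\kappa^{n-2l}$ on $V_l$, and $H(\Delta,\Phi)=s(i)T(i/2)^{-1}T'(i/2)-n\Delta/2$.

\subsection{Walls}
For $0<\gamma<\pi$ set
\[
\theta=\frac{\Phi-\gamma(n-2l)}2.
\]
For an integer $k$ with $-l\leq k\leq n-l$, the \emph{wall $k$} is the set of $(\gamma,\Phi)$ such that $\theta+\gamma k\in\pi\Z$. Equivalently,
\[
\Phi\equiv\Phi_k \pmod{2\pi},\qquad \Phi_k=\gamma(n-2l-2k).
\]
We call $\Delta$ \emph{exceptional} if $0<\gamma<\pi$ and $r\gamma\in\pi\Z$ for some $1\leq r\leq\min(l,n-l)$. A point $(\Delta,\Phi)$ is \emph{singular} if $\Delta$ is exceptional and the point lies on a wall, cf.\ \cite{DFM}. All other points are \emph{regular}. The singular points form a discrete set.

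\subsection{Paths and reflections}
A \emph{path} is a sequence $x=(x_0,\dots,x_n)$ with $x_0=0$ and $x_j-x_{j-1}=\pm1$. We also write it as a word in up steps $\up$ and down steps $\dn$. Let $\mc P_l$ be the set of paths with $l$ down steps. It indexes the spin basis $v_x$ of $V_l$.

For $k\in\Z$, define an involution $R_k$ of $\mc P_l$ as follows. Replace $x_j$ by $2k-x_j$ for all $j$ between the first and the last time when $x$ has height $k$. If $x$ visits $k$ at most once, then $R_kx=x$.

For a word $w$, let $\bar w$ be the word with $\up$ and $\dn$ interchanged. Take a path $y$, times $j_1,\dots,j_m$, and words $w_1,\dots,w_m$, each with equally many letters $\up$ and $\dn$. Denote by $y^{[k]}$ the path obtained by inserting at time $j_a$ the word $w_a$ if $y_{j_a}\leq k$, and the word $\bar w_a$ otherwise.

\begin{lem}\label{lem insert}
Suppose that in $y^{[k]}$ the words inserted at heights other than $k$ do not reach height $k$. Then $R_k(y^{[k]})=(R_ky)^{[k-1]}$.
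\end{lem}
\begin{proof}
The reflected words are exactly those inserted between the first and last visits of $y$ to $k$, inclusive. For these, $y_{j_a}\leq k$ is equivalent to $2k-y_{j_a}>k-1$. For the other words $y_{j_a}\neq k$, so the thresholds $k$ and $k-1$ give the same result.
\end{proof}

\subsection{Box-ball system}
Let $l\leq n/2$. Write a word of $\mc P_l$ around a circle and match its letters as brackets, with $\dn$ opening and $\up$ closing. Then $n-2l$ letters $\up$ remain unmatched. The \emph{box-ball evolution} $\tau:\mc P_l\to\mc P_l$ interchanges the two letters of every matched pair, see \cite{YYT}. We think of the letters $\dn$ as balls which move to the right.

\section{Spectrum of the transfer matrix}\label{sec spectrum}
\subsection{Baxter equation}
\begin{lem}\label{lem span}
The vectors $B(v_1)\cdots B(v_l)|0\rangle$ span $V_l$.
\end{lem}
\begin{proof}
A vector orthogonal to all of them is killed by all products $C(v_1)\cdots C(v_l)$. If it is non-zero, then the common kernel of all $C(v)$ in some $V_m$ with $m\geq1$ is non-zero. This kernel is stable under the commuting operators $A(u)$. Let $w$ be their common eigenvector in it.

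The off-diagonal part of $A(u)$ moves down spins to the right, so $A(u)$ is triangular. Hence its eigenvalue on $w$ is $\prod_js(u-z_j\pm i/2)$ with $m$ minus signs. Thus $A(z_j+i/2)w=0$ for some $j$. Applying \eqref{eq qdet} at $u=z_j$ to $w$ contradicts \eqref{eq zeros}.
\end{proof}

Let $\mc T_m$ be the span of $e^{\gamma ju}$, $j=-m,-m+2,\dots,m$. For $\gamma=0$, let it be the space of polynomials of degree at most $m$. A non-zero element of $\mc T_m$ has at most $m$ zeros modulo $\mc Z$.

\begin{lem}\label{lem baxter}
Let $\Lambda(u)$ be a joint eigenvalue of $T(u)$ in $V_l$. Then the equation
\begin{equation}\label{eq TQ}
\Lambda Q=\kappa\varphi^+Q^{--}+\kappa^{-1}\varphi^-Q^{++}
\end{equation}
has a non-zero solution $Q\in\mc T_l$. If $Q$ is unique up to a scalar, then the eigenspace is a line.
\end{lem}
\begin{proof}
We use the linear system of \cite{BS}. Let $\mc DQ$ be the right side of \eqref{eq TQ} minus the left side. For an eigenvector $w$, set $f_w(v_1,\dots,v_l)=\langle w,B(v_1)\cdots B(v_l)|0\rangle\rangle$. This function is symmetric, and it determines $w$ by Lemma \ref{lem span}.

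Take generic $u_0,\dots,u_l$ and set $X_k=\langle w,\mathbb B_k\rangle/P_k(u_k)$. Pairing \eqref{eq aba} with $w$ gives
\[
\sum_{k=0}^lX_k\,(\mc DP_j)(u_k)=0,\qquad j=0,\dots,l.
\]
The functions $P_j$ form a basis of $\mc T_l$. Evaluation at $u_0,\dots,u_l$ embeds $\mc D\mc T_l$ into $\C^{l+1}$. Hence the non-zero vector $(X_k)$ lies in a space which does not depend on $w$ and has dimension $\dim\ker\mc D$. So $\ker\mc D\neq0$.

Suppose that $\ker\mc D$ is a line and that $w'$ is another eigenvector. Then $f_w/f_{w'}$ does not change when one argument is replaced. Therefore this ratio is constant, and $w'$ is proportional to $w$.
\end{proof}

\subsection{Simplicity}
\begin{prop}\label{prop simple}
At a regular point, for all real $z_1,\dots,z_n$, the joint eigenspaces of $T(u)$ in $V_l$ are lines.
\end{prop}
\begin{proof}
Using $F$, we may assume $1\leq l\leq n/2$. We check the uniqueness in Lemma \ref{lem baxter}.

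Let $\Delta$ be non-exceptional. For two solutions $Q_1,Q_2$ set $W=Q_1^+Q_2^--Q_1^-Q_2^+\in\mc T_{2l-2}$. By \eqref{eq TQ}, the function $g=W/\varphi$ satisfies $g^+=\kappa^2g^-$. Its poles are invariant under the shift by $i$, so there are none by \eqref{eq zeros}. Thus $W$ has at least $n>2l-2$ zeros modulo $\mc Z$, and $W=0$. Hence $Q_1/Q_2$ has period $i$. If it is not constant, then a generic level set consists of between $1$ and $l$ points modulo $\mc Z$. This gives $ri\in\mc Z$ for some $1\leq r\leq l$, which is excluded.

Now let $0<\gamma<\pi$ and let the point lie on no wall. Apply Lemma \ref{lem baxter} to the reversed eigenvector in $V_{n-l}$. We get a non-zero $P\in\mc T_{n-l}$ which solves \eqref{eq TQ} with $\kappa$ inverted. For a solution $Q$ of \eqref{eq TQ}, the function $W=\kappa P^+Q^--\kappa^{-1}P^-Q^+\in\mc T_n$ satisfies $\varphi^+W^-=\varphi^-W^+$. As before, $W/\varphi$ has no poles, so
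\begin{equation}\label{eq wr}
\kappa P^+Q^--\kappa^{-1}P^-Q^+=c(Q)\,\varphi,\qquad c(Q)\in\C.
\end{equation}
Suppose $Q\neq0$ and $c(Q)=0$. Then the shift by $i$ multiplies $P/Q$ by $e^{-i\Phi}$. As $\operatorname{Re}u\to\infty$, this ratio is asymptotic to a multiple of $e^{\gamma ju}$ with $|j|\leq n$ and $j\equiv n \pmod 2$. So $\Phi\equiv-j\gamma\pmod{2\pi}$, and the point lies on a wall. Therefore the linear functional $c$ is injective on the space of solutions.
\end{proof}

We call the joint eigenlines for $z_1=\dots=z_n=0$ the \emph{levels}. They are eigenlines of $H(\Delta,\Phi)$ and form a real analytic covering of the set of regular points. If an eigenvalue of $H$ in $V_l$ is simple at some flux, then the analytic continuation of its eigenline is a level.

\subsection{Labels}\label{sec labels}
Let $0<\gamma<\pi$. Set $t_a=e^{\gamma(z_a-z_{a+1})}$ for $1\leq a<n$. Define commuting Hermitian operators $Z_0,\dots,Z_n$ on $V_l$ by
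\[
T(u)=(2\gamma)^{-n}\sum_{j=0}^n(-1)^{n-j}\exp\Big(\gamma\sum_{b\leq j}(u-z_b)-\gamma\sum_{b>j}(u-z_b)\Big)Z_j(\theta,t).
\]

\begin{lem}\label{lem Z}
The operators $Z_j$ are polynomials in $t=(t_1,\dots,t_{n-1})$ with the following properties.
\begin{enumerate}
\item We have $Z_j(\theta,0)\,v_x=2\cos(\theta+\gamma x_j)\,v_x$.
\item Let $t_a=0$. Then all $Z_j$ preserve the span of the vectors $v_x$ with $x_a=k$. On this span, $Z_j=Z'_j(\theta)\otimes1$ for $j\leq a$ and $Z_j=1\otimes Z''_{j-a}(\theta+\gamma k)$ for $j\geq a$. Here $Z'$ and $Z''$ belong to the chains formed by the first $a$ and the last $n-a$ sites.
\end{enumerate}
\end{lem}
\begin{proof}
Expand $T(u)$ in the monomials $\exp(\gamma\sum_b\epsilon_b(u-z_b))$. Here $\epsilon_b=\pm1$ for a diagonal entry of $L_b$, and $\epsilon_b=0$ otherwise. Let $\epsilon^0_b=1$ for $b\leq j$ and $\epsilon^0_b=-1$ for $b>j$. A monomial with $\sum\epsilon_b=2j-n$ contributes to $Z_j$ with the factor $\prod_at_a^{m_a}$, where $m_a=\sum_{b\leq a}(\epsilon_b^0-\epsilon_b)\geq0$.

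For $j\leq a$, we have $m_a=0$ exactly when $\epsilon_b=-1$ for all $b>a$. These sites then only multiply $\kappa$ by $e^{-i\gamma(x_n-x_a)/2}$. For $j\geq a$, we have $m_a=0$ exactly when $\epsilon_b=1$ for all $b\leq a$. These sites then multiply $\kappa$ by $e^{i\gamma x_a/2}$. This gives (2). The term $\epsilon=\epsilon^0$ gives (1).
\end{proof}

Let $(\gamma,\Phi)$ lie on no wall. Then the joint spectrum at $t=0$ is simple. Indeed, if two paths first separate at height $k$, then the next cosines differ by $\pm2\sin(\theta+\gamma k)\sin\gamma\neq0$. By Proposition \ref{prop simple}, the spectrum is also simple for $t\in(0,1]^{n-1}$. We continue the line $\C v_x$ along the segment from $t=0$ to $t=(1,\dots,1)$, and call $x$ the \emph{label} of the resulting level. Labels are locally constant off the walls and are $2\pi$-periodic in $\Phi$.

\section{Main theorems}\label{sec main}
\subsection{Spectral flow}
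\begin{thm}\label{thm wall}
Let $0<\gamma<\pi$. Continue the level with label $x$ across the wall $k$, at a point which lies on no other wall. Then its new label is $R_kx$.
\end{thm}

For non-exceptional $\Delta$, continuation from $\Phi$ to $\Phi+2\pi$ permutes the levels. We call this permutation the \emph{flow}. The \emph{period} of a level is the length of its cycle.

\begin{thm}\label{thm flow}
Let $1\leq l\leq n/2$.
\begin{enumerate}
\item Up to conjugation, the flow is constant on every interval of non-exceptional values of $\Delta$.
\item Let $0<\gamma<\pi$, and let $\Phi$ and all $\Phi_k$ be distinct modulo $2\pi$. Let $k_0,\dots,k_n$ be the order in which the points $\Phi_k$ are met modulo $2\pi$ on the way from $\Phi$ to $\Phi+2\pi$. Then the flow acts on labels by $R_{k_n}\cdots R_{k_1}R_{k_0}$.
\item If $\Delta>\cos(\pi/l)$, then the flow is conjugate to the box-ball evolution $\tau$.
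\item If $n=2l$ and $\Delta$ is not exceptional, then every level has period exactly two.
\end{enumerate}
\end{thm}

Both proofs are given in Section \ref{sec proof}.

\begin{eg}
Let $n=9$ and $l=3$. For $\Delta>1/2$ the periods are $3$, $9$, and $15$. For $0<\Delta<1/2$ we may take $\gamma$ slightly larger than $\pi/3$ and $\Phi=2\pi/3$. The order of the walls is $6,3,0,-3,5,2,-1,4,1,-2$, and the flow has the cycle
\[
\up^3\dn^3\up^3\mapsto\up^4\dn\up\dn\up\dn\mapsto(\up\dn)^3\up^3\mapsto\dn^3\up^6\mapsto\up\dn\up^4\dn^2\up\mapsto\dn\up^2\dn\up^4\dn\mapsto\up^3\dn^3\up^3
\]
of length six. So at non-zero magnetization the periods do depend on $\Delta$.\qed
\end{eg}

\subsection{Galois group}
Consider the periodic Hamiltonian
\[
\mc H(a,b,c)=\sum_{j\in\Z/n\Z}\Big(a\,\sigma_j^+\sigma_{j+1}^-+b\,\sigma_j^-\sigma_{j+1}^++\frac c4\,\sigma_j^z\sigma_{j+1}^z\Big).
\]
A diagonal gauge transformation identifies $H(\Delta,\Phi)$ with $\mc H(w^{-1},w,2\Delta)$, where $w=e^{i\Phi/n}$. A \emph{sector} is an eigenspace of the cyclic shift in $V_l$. If $\gcd(n,l)=1$, then every sector has dimension $d=\frac1n\binom nl$.

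\begin{thm}\label{thm galois}
Let $\gcd(n,l)=1$ and $3\leq l\leq n/4$. In every sector, the characteristic polynomial of $\mc H(a,b,c)$ has distinct roots, and its Galois group over $\C(a,b,c)$ contains the alternating group $\mathfrak A_d$.
\end{thm}

\begin{cor}\label{cor res}
Under the same assumptions, for almost all real $(\Delta,\Phi)$ the energies $E_1,\dots,E_d$ of a sector satisfy no non-trivial relation $\sum m_jE_j=0$ with $m_j\in\Z$ and $\sum m_j=0$.
\end{cor}

These two statements are the subject of Section \ref{sec galois}.

\section{Proofs of the theorems on the flow}\label{sec proof}
\subsection{Crossing a wall}
\begin{proof}[Proof of Theorem \ref{thm wall}]
A singular point lies on at least two walls, so our point is regular. Moving it along the wall, we may assume that $\gamma/\pi$ is irrational. Then Proposition \ref{prop simple} applies to chains of every length, magnetization, and flux. Let $\theta_0$ be the value of $\theta$ at our point. We use induction on $n$.

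Say that $x,y\in\mc P_l$ are in the same \emph{class} if $|x_j-k|=|y_j-k|$ for all $j$. By Lemma \ref{lem Z}, the classes span the joint eigenspaces at $(\theta,t)=(\theta_0,0)$. Choose a small $\varepsilon>0$ and then a small $\delta>0$. For $|\theta-\theta_0|\leq\varepsilon$ and $t\in[0,\delta]^{n-1}$, each class $\mc C$ gives a spectral subspace $E_{\mc C}(\theta,t)$, which varies continuously. At $\theta=\theta_0\pm\varepsilon$ it splits into eigenlines close to $\C v_x$, $x\in\mc C$.

Fix $t$ such that the spectrum in $E_{\mc C}(\theta,t)$ is simple for all these $\theta$. Continuation in $\theta$ then gives a permutation of $\mc C$, and this permutation is locally constant in $t$. For $t$ with positive coordinates it is the permutation we want, because the spectrum is simple on all of $(0,1]^{n-1}$.

Suppose that the paths of $\mc C$ have height $k$ at a time $a$ with $0<a<n$. Take $t_a=0$ and keep the other coordinates positive. The class is a product $\mc C'\times\mc C''$ of classes for the two shorter chains, with respect to the heights $k$ and $0$. By Lemma \ref{lem Z}, $E_{\mc C}=E_{\mc C'}\otimes E_{\mc C''}$, and the eigenlines are tensor products. In particular, the spectrum in $E_{\mc C}$ is simple. By induction the permutation is $R_k\times R_0$, which is $R_k$ on the concatenated path.

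Suppose now that there is no such $a$. If one of the endpoints has height different from $k$, then $\mc C$ is a single path, fixed by $R_k$. Otherwise $k=0$, $n=2l$, $\mc C=\{x,-x\}$, and we may assume that the wall is $\Phi=0$. Let $e(\Phi)$ be a continuous family of eigenlines. Then $Fe(-\Phi)$ is another one. At $\Phi=0$ the operator $F$ commutes with $T(u)$ and the spectrum is simple, so the two families meet. Hence
\begin{equation}\label{eq F}
e(-\Phi)=Fe(\Phi).
\end{equation}
Since $Fv_x=v_{-x}$, the label $x$ changes to $-x=R_0x$.
\end{proof}

\subsection{The monotone product}
\begin{prop}\label{prop bbs}
For $l\leq n/2$ we have $R_{-l}R_{-l+1}\cdots R_{n-l}=\tau$ on $\mc P_l$.
\end{prop}
\begin{proof}
Match the brackets of $x\in\mc P_l$ without going around the circle. The unmatched letters form a path $y=\up^p\dn^q$, where $p-q=h=n-2l$. The path $x$ is obtained from $y$ by inserting correctly bracketed words $w_a$. These never rise above their initial height. By definition, $\tau x$ is obtained from $\dn^q\up^p$ by inserting the words $\bar w_a$ at the same times.

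We have $x=y^{[n-l]}$, and Lemma \ref{lem insert} applies successively for $k=n-l,\dots,-l$. At the end all inserted words are $\bar w_a$. So it remains to show that the product maps $y$ to $\dn^q\up^p$. The reflections with $k>p$ fix $y$. By descending induction, after applying $R_k$ the path is
\[
\begin{array}{ll}
\up^k(\dn\up)^{p-k}\dn^{k-h}&\text{for } h\leq k\leq p,\\[2pt]
\up^k(\dn\up)^{q}\up^{h-k}&\text{for } 0\leq k\leq h,\\[2pt]
\dn^{-k}(\dn\up)^{q+k}\up^{h-k}&\text{for } -q\leq k\leq0.
\end{array}
\]
For $k=-q$ this is $\dn^q\up^p$, which is fixed by the remaining reflections.
\end{proof}

\subsection{Periods}
\begin{proof}[Proof of Theorem \ref{thm flow}]
Part (1) holds because the levels form a covering. Part (2) follows from Theorem \ref{thm wall}.

No $\Delta>\cos(\pi/l)$ is exceptional. So for part (3) we may take $0<\gamma<\pi/n$ and $\Phi=-\pi$. The walls are then met in decreasing order of $k$, and Proposition \ref{prop bbs} applies.

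Let $n=2l$. The proof of \eqref{eq F} works for every non-exceptional $\Delta$. Applied at $\Phi=2\pi$, it gives $e(4\pi-\Phi)=Fe(\Phi)$. Hence $e(\Phi+4\pi)=e(\Phi)$. Since $U^n=1$, the eigenvalue of $U$ on $e(\Phi)$ is constant. But $U$ changes sign when $\Phi$ grows by $2\pi$. Therefore $e(\Phi+2\pi)\neq e(\Phi)$.
\end{proof}

\section{The Galois group}\label{sec galois}
Throughout this section $\gcd(n,l)=1$ and $3\leq l\leq n/4$. The substitutions $(a,b)\mapsto(\omega a,\omega^{-1}b)$ with $\omega^n=1$ are gauge transformations which permute the sectors transitively. So it is enough to treat one sector.

\subsection{The free line}
We recall the coordinate Bethe ansatz, see \cite{Ba,KBI}. Set $f(\zeta,\zeta')=a\zeta\zeta'+b-c\zeta$. A solution of
\begin{equation}\label{eq BAE}
\zeta_p^n=(-1)^{l-1}\prod_{q\neq p}\frac{f(\zeta_p,\zeta_q)}{f(\zeta_q,\zeta_p)},\qquad p=1,\dots,l,
\end{equation}
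gives the vector with components
\[
\sum_{\sigma\in\mathfrak S_l}\operatorname{sgn}(\sigma)\prod_{p<q}f(\zeta_{\sigma(q)},\zeta_{\sigma(p)})\prod_p\zeta_{\sigma(p)}^{-j_p},
\]
where $j_1<\dots<j_l$ are the positions of the down spins. It lies in the sector determined by $\prod\zeta_p$. If it is non-zero, it is an eigenvector of $\mc H$ and, up to the gauge transformation, of $T(u)$. The zeros $v_p$ of the corresponding $Q$ satisfy $\zeta_p=w\,s(v_p+i/2)/s(v_p-i/2)$.

Call the line $c=0$ in $\mathbb P^2$ the \emph{free line}. Let $S$ be the set of roots of $\zeta^n=(-1)^{l-1}$. At a point $P=(a:b:0)$, two distinct elements $\zeta,\zeta'\in S$ form a \emph{pair} if $a\zeta\zeta'+b=0$. We call $P$ \emph{special} if pairs exist. Identify $S$ with $\Z/n\Z$, respecting the cyclic order. Then the special points are indexed by residues $\nu$, and the pairs at $P_\nu$ are those with sum $\nu$.

Let $J\subset S$ have $l$ elements and contain no pair at $P$. By the implicit function theorem, $J$ extends to a holomorphic solution of \eqref{eq BAE} near $P$. Its vector at $P$ is a non-zero multiple of a Slater determinant. Near a non-special point these vectors form a basis, so they give all joint eigenlines. Thus the eigenlines of a sector are the $d$ branches of an algebraic function on $\mathbb P^2$. Near the free line they are indexed by the sets $J$ with a given sum.

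Let $G$ be the monodromy group of this function. Let $G_\nu\subset G$ be the monodromy group of a small ball around $P_\nu$. We have just seen that
\begin{equation}\label{eq fix}
\text{$G_\nu$ fixes every $J$ which contains no pair with sum $\nu$.}
\end{equation}

\begin{lem}\label{lem zariski}
A set of branches which is invariant under all $G_\nu$ is invariant under $G$.
\end{lem}
\begin{proof}
The set is preserved along all loops in a neighborhood of the free line. This neighborhood contains a generic line. By Zariski's theorem, loops in a generic line generate the fundamental group of the complement of the branch curve.
\end{proof}

The next lemma uses the totally asymmetric limit, where the Bethe equations decouple, see \cite{GS,Pr}.

\begin{lem}\label{lem trans}
The group $G$ is transitive.
\end{lem}
\begin{proof}
Set $a=1$, $b=0$, and $\zeta_p=c\,y_p$. Let $\omega$ be the value of $\prod\zeta_p$ in our sector. The equations become
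\[
y_p^{n-l}(y_p-1)^l=\beta,\qquad c^n\beta=(-1)^{l-1}\prod_q(1-y_q^{-1}),\qquad c^l\prod_qy_q=\omega.
\]
The monodromy group of the polynomial $y^{n-l}(y-1)^l$ is transitive. It is generated by a transposition and an element of cycle type $(l,n-l)$. Given a system of blocks of size greater than one, the transposition preserves each block. So the number of blocks divides both $l$ and $n-l$, and equals one. Hence this group is primitive, and it is $\mathfrak S_n$.

Therefore the curve $Y$ of all $(\beta,\{y_1,\dots,y_l\})$, where the $y_p$ are distinct roots of the first equation, is irreducible. The last two equations give the same value for $c^{nl}$. As $\gcd(n,l)=1$, they define $c$ as a rational function on $Y$. Our $d$ solutions near $c=0$ are germs of $Y$. Join two of them by a path in $Y$ along which \eqref{eq BAE} is defined and has non-zero Jacobian. Its projection is a loop. After a small perturbation it avoids the branch curve and gives the required element of $G$.
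\end{proof}

\subsection{Local monodromy}
\begin{lem}\label{lem dict}
Let $\gamma=\pi/2$ and let $\Phi$ lie on no wall. Number the elements of $S$ by increasing distance from $-iw$. Then step $j$ of the label of the branch $J$ is down if and only if the $j$-th element belongs to $J$.
\end{lem}
\begin{proof}
Consider the chain with any $t$ on the segment used in Section \ref{sec labels}. Now $\mc Z=2i\Z$, and \eqref{eq TQ} reads $\Lambda Q=\chi Q^{++}$, where $\chi=(-1)^l\kappa\varphi^++\kappa^{-1}\varphi^-$. In \eqref{eq wr} we have $c(Q)\neq0$. So $Q$ has $l$ zeros modulo $\mc Z$, and by \eqref{eq zeros} no two of them differ by $i$. Hence $Q$ divides $\chi$.

Set $X=e^{\pi u}$ and $y(X)=i(X+i)/(X-i)$. The zeros of $\chi$ are the solutions of
\[
e^{i\Phi}\prod_{j=1}^ny(Xe^{-\pi z_j})=(-1)^{l-1}.
\]
Each factor maps $\R\mathbb P^1$ bijectively onto the unit circle, with the same orientation. So there are $n$ simple real solutions. We have $y(X)y(-X)=-1$, and $e^{2i\Phi}\neq(-1)^n$ off the walls. Therefore the solutions are finite, non-zero, and have distinct absolute values. Number them by increasing $|X|$. This numbering is continuous in $t$. For the homogeneous chain $\zeta=wy(X)$, so it is the numbering in the lemma.

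As $t\to0$, the equation for $Xe^{-\pi z_j}$ tends to one with a single finite non-zero solution. So the $j$-th zero stays at bounded distance from $z_j$. Let $m_j$ of the first $j$ zeros be zeros of $Q$. Evaluating \eqref{eq TQ} midway between $z_j$ and $z_{j+1}$, we see that the eigenvalue of $Z_j$ tends to $2\cos(\theta+\gamma(j-2m_j))$. Thus the label is given by $x_j=j-2m_j$.
\end{proof}

At $P_\nu$ the pairs are parallel chords of the unit circle, so they are linearly ordered. Given $J$, skip the pairs which meet $J$ in one element. Write $\dn$ for each pair contained in $J$, and $\up$ for each pair disjoint from $J$. If the resulting word has $m$ letters $\dn$, then it has at least $m+(n-2l-2)/2$ letters $\up$. Let $\tau_\nu$ apply $\tau$ to this word and leave the rest of $J$ unchanged. Reversing the order of the chords inverts $\tau_\nu$, by Proposition \ref{prop bbs} and reversal of paths.

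\begin{lem}\label{lem local}
We have $\tau_\nu\in G_\nu$.
\end{lem}
\begin{proof}
The point $P_\nu$ comes from a singular point $(\pi/2,\Phi_*)$, which lies on all walls $k$ of one parity. Go from $(\pi/2,\Phi_*-\vareps)$ to $(\pi/2,\Phi_*+\vareps)$ through $\gamma>\pi/2$. Return inside the complex free line, which does not change $J$. The real part of this loop crosses the walls in decreasing order of $k$.

Cut each path at the times $j\equiv k\pmod 2$. We get pieces of length two, and possibly a single first and a single last step. The point $-iw$ belongs to $S$ exactly when $e^{2i\theta}=-1$, that is, when $k$ is odd. So by Lemma \ref{lem dict} the pieces of length two correspond to the pairs. When $\Phi$ passes $\Phi_*$, the two elements of each pair exchange their numbers.

Regard the pieces $\up\dn$ and $\dn\up$ as inserted words. By Lemma \ref{lem insert}, the product of the reflections reverses each of them, which compensates for the renumbering. By Proposition \ref{prop bbs}, it acts by $\tau$ on the word formed by the pieces $\up\up$ and $\dn\dn$. So the loop acts by $\tau_\nu^{\pm1}$.
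\end{proof}

\subsection{Following a wall}
Set $h=n-2l$, so that $h\geq2l$. For $2\leq r\leq l$, let $p_r$ be the singular point with $\gamma=\pi/r$ and $\theta+\gamma h=0$. It lies on the walls $k\in h+r\Z$. Call a path \emph{$r$-frozen} if it never goes from a height in $h+r\Z$ to a lower height in $h+r\Z$. On such a path, the reflections $R_k$ with $k\in h+r\Z$ act on non-overlapping parts and keep it $r$-frozen. A small loop around $p_r$ crosses each wall twice. Hence it fixes every $r$-frozen path.

Fix a small $\vareps>0$, and let $\ell$ be the line $\theta+\gamma h=\pi\vareps$. We travel along $\ell$ with increasing $\gamma$. Define
\[
X_r=\up^h\dn^r(\dn\up)^{l-r}\up^r,\qquad Y_r=\up^{h-r}\dn^r\up^r(\up\dn)^{l-r}\up^r.
\]

\begin{lem}\label{lem follow}
The following statements hold.
\begin{enumerate}
\item Passing $p_r$ along $\ell$ maps $X_r$ to $Y_r$. Passing $p_r$ on the other side and returning to $\ell$ maps $X_r$ to $X_{r-1}$.
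\item Let $r\geq3$. The part of $\ell$ between $p_r$ and $p_{r-1}$ fixes $X_{r-1}$ and maps $Y_r$ to an $(r-1)$-frozen path.
\end{enumerate}
\end{lem}
\begin{proof}
The line $\ell$ meets the wall $k$ when $k=h+(j-\vareps)\pi/\gamma$ for some $j\in\Z$. Near $p_r$ it crosses the walls $h+jr$ with $j\neq0$, and the wall $h-r$ comes last. Only this wall affects $X_r$, and $R_{h-r}X_r=Y_r$. On the other side we apply $R_h$, then the same reflections in another order, and then $R_h$ again. Only $R_{h+r}$ acts at the middle stage, and we get
\[
X_r\mapsto\up^{h+r}(\up\dn)^{l-r}\dn^r\mapsto\up^{h+r}(\dn\up)^{l-r}\dn^r\mapsto\up^h\dn^r(\up\dn)^{l-r}\up^r=X_{r-1}.
\]

For (2), the walls above $h$ play no role. The other walls crossed are $h-jr+m$, where $j\geq2$ and $0<m<j$. This happens near $\pi/\gamma=r-m/j$. For a given $j$, the highest and last of them is $q_j=h-j(r-1)-1$. The walls $q_2,q_3,\dots$ are crossed in this order. The path $X_{r-1}$ visits each height $k\leq q_2$ at most once, so it is fixed.

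The path $Y_r$ is unchanged until the wall $q_2$, where it becomes
\[
\up^{q_2}\,\dn^{r-1}\,\up^r\,\dn\,\up^{r-1}(\up\dn)^{l-r}\up^r.
\]
Its first descent goes from $q_2$ to $q_3$. Suppose that the first descent goes from $q_{j-1}$ to $q_j$. Lower heights are visited at most once, so nothing happens until the wall $q_j$. If $q_j\geq0$, this wall replaces the peak $\up^{r-1}\dn^{r-1}$ by $\dn^{r-1}\up^{r-1}$. The first descent then goes from $q_j$ to $q_{j+1}$. If $q_j<0$, nothing happens any more.

The resulting path has one descent of length $r-1\geq2$, whose ends are not in $h+(r-1)\Z$. After this descent it never drops by more than one. Hence it is $(r-1)$-frozen.
\end{proof}

From now on we work in the sector of the level which has label $X_l$ on $\ell$ just before $p_l$. By Lemma \ref{lem follow}, this sector contains the level $X_2$ just before $p_2$. That label is unchanged up to $\gamma=\pi/2$, since only walls above $h$ are crossed on the way. By Lemma \ref{lem dict}, the corresponding set contains exactly one pair at $p_2$.

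By Lemma \ref{lem local}, the local group at $p_2$ moves this pair to any empty pair. In particular, it maps $X_2$ to $\up^{h+2}(\dn\up)^{l-2}\dn^2$. The down steps of this path are $n,n-1,n-3,\dots,n-2l+3$. The numbering of Lemma \ref{lem dict} has cyclic order $1,3,5,\dots,4,2$. So these steps form an arc of $S$ with the pair at one end. We choose the identification of $S$ with $\Z/n\Z$ such that this arc is $I=\{1,\dots,l\}$ and the pair is $\{1,2\}$. Then $p_2$ corresponds to $P_3$.

\subsection{Primitivity}
\begin{prop}\label{prop prim}
The group $G$ is primitive.
\end{prop}
\begin{proof}
Consider a $G$-invariant partition into blocks of size at least two. It is transported to every regular point. We show that there is only one block.

\emph{Step 1: blocks have more than $n/l$ elements.} Let $J\neq I$ be in the block of $I$. We claim that $J$ contains a pair whose sum $\nu$ is outside $[3,2l-1]$ modulo $n$.

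Otherwise, lift the sums of two elements of $J$ to integers $s_{pq}\in[3,2l-1]$. As $n>4l-8$, all congruences $s_{pq}+s_{p'q'}\equiv s_{pp'}+s_{qq'}$ are equalities. So $s_{pq}=m_p+m_q$ for some real numbers $m_1<\dots<m_l$ with integer differences. Then
\[
2l-1\geq m_{l-1}+m_l\geq m_1+m_2+2(l-2)\geq2l-1.
\]
This forces $m_p=p$, so $J$ is a translate of $I$. The two sets have the same sum and $\gcd(n,l)=1$. Hence $J=I$, a contradiction.

By \eqref{eq fix}, $\tau_\nu$ fixes $I$. So the block contains the $\tau_\nu$-orbit of $J$. Let $J$ contain $m$ pairs with sum $\nu$, where $1\leq m\leq l/2$. Every position of the box-ball word is occupied at some time, since otherwise no ball could pass it. So the orbit has at least $2+(n-2l-2)/(2m)\geq(n-2)/l$ elements. Together with $I$ this gives more than $n/l$ elements.

\emph{Step 2: the block of $I$ is $G_3$-invariant.} A path which is not $l$-frozen has the form $\up^j\dn^l\up^{n-l-j}$ with $j\equiv n\pmod l$. There are $\lfloor n/l\rfloor$ such paths. By Step 1, the block of $X_l$ before $p_l$ contains an $l$-frozen path.

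Suppose that $r\geq3$ and that the block of $X_r$ before $p_r$ contains an $r$-frozen path. Then the two ways of passing $p_r$ give the same block. By Lemma \ref{lem follow}, it contains $X_{r-1}$ and $Y_r$. Hence the block of $X_{r-1}$ before $p_{r-1}$ contains an $(r-1)$-frozen path.

So the block of $X_2$ contains a $2$-frozen path. Such a path corresponds to a set without pairs at $P_3$. By \eqref{eq fix} this block is $G_3$-invariant, and therefore it contains $I$.

\emph{Step 3: the block of $I$ is invariant under all $G_\nu$.} Call $\nu$ \emph{good} if this block is $G_\nu$-invariant. By \eqref{eq fix}, all $\nu$ outside $[3,2l-1]$ are good. Suppose that $2m+1$ is good, where $1\leq m\leq l/2$. The $m$ pairs with sum $2m+1$ contained in $I$ are consecutive. One of $\tau_{2m+1}^{\pm1}$ moves them to the next $m$ empty pairs. So the block contains
\[
[2m+1,\,l+m]\cup[m+1-l,\,2m-l].
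\]
The sums of two elements of this set lie in $[2m+3-2l,\,3m]\cup[4m+3,\,2l+2m-1]$. Since $n\geq4l$, they miss $[3m+1,4m+2]$ modulo $n$. Hence all these residues are good. Starting from $m=1$, we see by induction that $[3,4m+2]$ consists of good residues for every $m\leq l/2$. So all residues are good.

By Lemmas \ref{lem zariski} and \ref{lem trans}, the block of $I$ contains all branches.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm galois}]
The loop around $p_l$ gives a non-trivial element of $G$ by Lemma \ref{lem follow}. It fixes all $l$-frozen paths, so it moves at most $n/3$ branches. By the theorem of Liebeck and Saxl \cite{LS}, in a primitive group of degree $d$ not containing $\mathfrak A_d$, every non-trivial element moves at least $2(\sqrt d-1)$ points. Here $n\geq13$ and $d\geq(n-2)^2/6$, so $2(\sqrt d-1)>n/3$. Hence $G\supset\mathfrak A_d$.

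Equality of energies is a $G$-invariant equivalence relation on the branches. The operator $\mc H(0,0,1)$ is not scalar in the sector, since every translation orbit of spin configurations contributes an eigenvector. So, by primitivity, the $d$ energies are distinct algebraic functions. Their Galois group is the monodromy group $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor res}]
The vectors $(m_j)\in\C^d$ with $\sum m_j=0$ form an irreducible $\mathfrak A_d$-module. Those for which $\sum m_jE_j$ vanishes identically form a submodule. It is proper because $E_1\neq E_2$, so it is zero. Thus, for each non-zero $(m_j)$ with zero sum, $\prod_{\sigma\in\mathfrak S_d}\sum_jm_jE_{\sigma(j)}$ is a non-zero homogeneous polynomial in $a,b,c$. Its value at $(w^{-1},w,2\Delta)$ vanishes only on a null set of real $(\Delta,\Phi)$. There are countably many integer vectors $(m_j)$.
\end{proof}

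\end{document}
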